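# Universal Scaling of the Laminar Regime in the Intermittency Cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every element of a saddle-node bifurcation cascade of the logistic map is preceded by a type-I intermittency. We determine the mean length of its laminar regime on almost every orbit, with no hypothesis on the reinjection. At distance $\varepsilon$ from the $n$-th bifurcation it is asymptotic to $K(2/\sqrt\delta)^n\varepsilon^{-1/2}$. The proportion of exceptional parameters is at most a power of the width of the observation gate, uniformly in $n$. The law holds almost surely along geometric sequences of $\varepsilon$, and the exceptions cannot be removed. The factor $2/\sqrt\delta$ corrects the factor $1/\alpha+1/\alpha^2$ proposed by San-Martín.

## 1. Introduction

Two classical routes to chaos, period doubling [1] and intermittency [2], coexist in the logistic map $f_r(x)=rx(1-x)$. The first is governed by the Feigenbaum constants $\delta=4.6692\ldots$ and $\alpha=2.5029\ldots$. The second appears just before a periodic orbit is born in a saddle-node bifurcation. At distance $\varepsilon$ from the bifurcation, the graph of an iterate of $f_r$ leaves narrow channels next to the diagonal. An orbit needs a time of order $\varepsilon^{-1/2}$ to get through them, then makes a chaotic burst and is reinjected.

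The two routes meet in the saddle-node bifurcation cascades [3]. These are sequences of bifurcations of periods $q,2q,4q,\dots$ that accumulate at a Myrberg-Feigenbaum point. San-Martín [4] attached an intermittency to each element of the sequence. From the contraction of the channels he proposed that, at equal $\varepsilon$, the mean laminar lengths satisfy

$$\langle l\rangle_{n+m}=\langle l\rangle_n\left(\frac1\alpha+\frac1{\alpha^2}\right)^m. \tag{1}$$

The time to cross a channel is a local quantity, but $\langle l\rangle$ is not. An orbit reinjected halfway through the channel gives a shorter laminar phase. The mean therefore depends on the global dynamics, which changes infinitely often as $\varepsilon\to0$. The classical theory [5] avoids this difficulty by assuming a reinjection distribution.

The closest rigorous results known to us are those of Homburg and Young [6,7]. For one fixed saddle-node, they prove that the fraction of time spent outside the laminar regime has order $\sqrt\varepsilon$ on certain parameter sets of positive density. They also show that some restriction on the parameter is necessary. Their sets do not have full density, and they do not treat a cascade.

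In this paper we prove the following, for every cascade in every window.

i) The mean laminar length obeys a law with an exact constant. The bound on the exceptional parameters is polynomial and is the same for the whole cascade (Theorem 1).

ii) Almost surely, the factor in Eq. (1) is $2/\sqrt\delta$ (Corollary 2).

iii) On exceptional parameters the mean can be any fraction of the predicted value (Proposition 3).

A formal combination of the two scalings already suggests the factor $2/\sqrt\delta$. The work lies in proving it for time averages. We record each reinjection of the critical orbit with a letter and draw the parameter at random. An incomplete crossing is then unlikely unless the orbit is repeating a long piece of its own beginning, and such repetitions do not raise the frequency of incomplete crossings.

The distinction between free and repeated stretches comes from Benedicks and Carleson [8]. The idea of making parameter estimates invariant under quasisymmetric maps comes from Avila and Moreira [9]. Here that invariance gives the uniformity along the cascade.

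## 2. Intermittency Cascade

The map $f_r$ is affinely conjugate to $Q_c(z)=z^2+c$, with $c=r(2-r)/4$. A *window* of period $j$ is a maximal parameter interval in which $f_r$ is renormalizable with a given combinatorics of period $j$. The canonical window has $j=1$. In a window the renormalized map is hybrid equivalent, and so topologically conjugate, to a unique $Q_{\chi(r)}$. The *straightening* $\chi$ is a decreasing homeomorphism onto $[-2,1/4]$ [10,11].

Fix a window of period $j$ and a saddle-node parameter $c_\circ$ of period $q\ge3$ in the family $Q_c$. Period doubling produces nested subwindows of periods $j2^n$. Let $r_n$ be the parameter of the $n$-th subwindow whose straightening is $c_\circ$. At $r_n$ an orbit of period $P_n=jq2^n$ is born, and $r_n$ decreases to a Myrberg-Feigenbaum point $r_\infty$.

Let $x_n$ be the point of this orbit closest to $1/2$. For $r=r_n-\varepsilon$ we observe the *gate*

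$$U_n=\{x:\ |x-x_n|<w\,|x_n-\tfrac12|\}.$$

A *laminar phase* is a maximal string $x,f_r^{P_n}(x),\dots,f_r^{(i-1)P_n}(x)$ of points of an orbit lying in $U_n$. It goes $i$ times round the $P_n$ channels and has length $iP_n$. Let $\langle l\rangle_n(\varepsilon)$ be the limiting average length of the successive laminar phases. We shall see that, for almost every small $\varepsilon$, it exists and is the same for almost every initial condition.

Put $t=\varepsilon/(r_n-r_\infty)$. Let $G_{n,t}$ be $f_r^{P_n}$ written in the coordinate $y=(x-\frac12)/(x_n-\frac12)$. The gate becomes $|y-1|<w$, and

$$G_{n,t}(1+u)=1+u+a_nu^2+b_nt+O(|u|^3+t|u|+t^2). \tag{2}$$

The appendix shows that the maps $G_{n,t}$ converge, that $a_n$ and $b_n$ are positive with positive limits depending only on $c_\circ$, and that $\delta^n(r_n-r_\infty)\to A>0$. Hence

$$\mathcal L_n(\varepsilon):=\frac{\pi P_n}{\sqrt{a_nb_nt}}=K_n\left(\frac2{\sqrt\delta}\right)^n\frac1{\sqrt\varepsilon},\qquad K_n\to K=\pi jq\sqrt{\frac{A}{a_\infty b_\infty}}. \tag{3}$$

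**Theorem 1.** *For every $\eta>0$ there are $C,\gamma,w_0>0$ such that, for all $n\ge0$, $0<w\le w_0$ and $0<E\le w_0^2w^2(r_n-r_\infty)$,*

$$\operatorname{Leb}\left\{\varepsilon\in(0,E):\ \left|\frac{\langle l\rangle_n(\varepsilon)}{\mathcal L_n(\varepsilon)}-1\right|>\eta\right\}\le Cw^\gamma E.$$

**Corollary 2.** *Let $0<\lambda<1/\delta$ and $\varepsilon_n=\varepsilon_0\lambda^n$. At the $n$-th bifurcation use the gate width $w_n=(\lambda\delta)^{n/4}$. For almost every $\varepsilon_0>0$ and every $m\ge0$, as $n\to\infty$,*

$$\langle l\rangle_n(\varepsilon_n)\sim K\left(\frac2{\sqrt\delta}\right)^n\varepsilon_n^{-1/2},\qquad \frac{\langle l\rangle_{n+m}(\varepsilon_n)}{\langle l\rangle_n(\varepsilon_n)}\to\left(\frac2{\sqrt\delta}\right)^m.$$

**Proposition 3.** *Fix $n$ and a small $w$. Every number in $(0,1)$ is the limit of $\langle l\rangle_n(\varepsilon)/\mathcal L_n(\varepsilon)$ along a sequence $\varepsilon\to0$ of superstable parameters.*

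Since $2/\sqrt\delta=0.925\ldots$ and $1/\alpha+1/\alpha^2=0.559\ldots$, Eq. (1) does not hold. Counting time in periods does not rescue it, since the factor is then $1/\sqrt\delta=0.462\ldots$. Shrinking a channel by a change of scale leaves the number of iterates unchanged, which is why $\alpha$ does not appear.

Below, the constants in $C$, $O(\cdot)$ and $\asymp$ do not depend on $n$, $\varepsilon$ or $w$.

**A common model for the cascade.** Let $\chi_n$ be the straightening of the smallest window that contains $r_n$ in its interior. Then $c_*=\chi_n(r_n)$ is a saddle-node parameter independent of $n$, and it is interior to no window but the canonical one. Let $q_*$ be its period. For $t>0$ we have $c=\chi_n(r)>c_*$. By the appendix and the continuity of straightening [10], $c\to c_*$ as $t\to0$, uniformly in $n$.

For $c$ near $c_*$ there are symmetric intervals $I^1\Subset I^0$ around $0$, whose construction is recalled in Section 3. Their endpoints are preimages of a repelling fixed point. On $I^1$ the first return map to $I^0$ is the unimodal map $g_c=Q_c^{q_*}$, which sends $\partial I^1$ into $\partial I^0$. At $c_*$ it has a single fixed point $p$, the saddle-node.

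The conjugacy carries $g_c$ to $G_{n,t}$ and carries $I^0,I^1$ to intervals that we denote by the same letters. We write $G$ for either map, using $y=z/p$ and $t=c-c_*$ in the model. Then $G$ is even and increasing for $y>0$, and $G(y)>|y|$ on $I^1$ for small $t>0$.

The *depth* of $y\in I^0$ is

$$d(y)=\min\{i\ge0:\ G^i(y)\notin I^1\}.$$

It is non-increasing in $|y|$. Its maximum $k=d(0)$ is the *level* of the parameter. Depths and levels are preserved by the conjugacy.

**Lemma 4.** *Let $w$ be small and $0<t\le w^2$.*

*i) In the cascade and in the model, $k\asymp t^{-1/2}$ and, on $I^1$,*

$$1+\min\{d(y),\,k-d(y)\}\asymp\big(\big||y|-1\big|+\sqrt t\big)^{-1}.$$

*ii) Every laminar phase has length at most $\mathcal L_n\,(1+O(w+\sqrt t/w))$. The phase that follows a point with $|y|\le1-w$ has length $\mathcal L_n\,(1+O(w+\sqrt t/w))$.*

*Proof.* The maps $G_{n,t}$ with $n\le\infty$ and $0\le t\le t_0$ form a compact family, and the endpoints of $I^1$ vary continuously. So only boundedly many steps are spent in $I^1$ outside a fixed small neighbourhood $|y-1|<w_1$.

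Inside it, with $u=y-1$, Eq. (2) gives $G(y)-y=(au^2+bt)(1+O(|u|+t))$. Between $y$ and $G(y)$ the function $au^2+bt$ changes by a factor $1+O(|u|+t)$. Each step therefore increases

$$\Theta(u)=\int_0^u\frac{dv}{av^2+bt}=\frac1{\sqrt{abt}}\arctan\left(u\sqrt{\frac a{bt}}\right)$$

by $1+O(|u|+t)$. A complete crossing of the gate takes $2\Theta(w)(1+O(w))+O(1)$ steps, and this also bounds an incomplete one. Since $2\Theta(w)=\pi(abt)^{-1/2}(1+O(\sqrt t/w))$, ii) follows.

Up to one unit, $k-d(y)$ counts the steps from $0$ to $|y|$. Thus, for $u=|y|-1$ with $|u|<w_1$,

$$1+d\asymp1+\Theta(w_1)-\Theta(u),\qquad 1+k-d\asymp1+\Theta(w_1)+\Theta(u).$$

The smaller of these is $\asymp(|u|+\sqrt t)^{-1}$, and their sum is $\asymp t^{-1/2}$. For $|u|\ge w_1$ both sides of the second estimate in i) are $\asymp1$. ∎

**The word of reinjections.** An *entry* is a visit of the critical orbit to $I^1$ whose preceding visit to $I^0$, if there is one, lies outside $I^1$. Let $d_1=k,d_2,d_3,\dots$ be the depths of the successive entries. Given $D\ge2$ with $k\ge2D$, we define

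$$s_i=\begin{cases}\mathsf F\ \text{(full)}&\text{if } d_i>k-D,\\ \mathsf A\ \text{(anomalous)}&\text{if } D\le d_i\le k-D,\\ \mathsf S\ \text{(short)}&\text{if } d_i<D.\end{cases}$$

If there are only finitely many entries, we complete the word with letters $\mathsf F$. The word is *$\eta$-good* if each of its prefixes satisfies $\#\mathsf A\le\eta\,\#\mathsf F$.

Fix $c_1>c_*$ close to $c_*$, of level $k_0$. Let $\Omega_k$ be the set of $c\in(c_*,c_1)$ of level $k$. A finite measure is *doubling* if adjacent intervals of equal length have positive measures in bounded ratio. The next result is proved in Section 3.

**Proposition 5.** *Let $\nu$ be a doubling measure on $[-2,0]$ and let $0<\eta\le1$. There are $C,\gamma>0$, depending only on $\eta$, $c_*$ and the doubling constant, such that for $D\ge2$ and $k\ge\max(2D,k_0+1)$,*

$$\nu\{c\in\Omega_k:\ \text{the word of $c$ is not $\eta$-good}\}\le CD^{-\gamma}\nu(\Omega_k).$$

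*Proof of Theorem 1.* We may assume $\eta\le1$. For almost every $r$ there is an invariant probability $\mu$ that describes the time averages of almost every point [11] and also those of the critical point [12]. Either $\mu$ lives on an attracting cycle, or it is absolutely continuous and its support contains $1/2$.

Discard the countably many $r$ for which an endpoint of $U_n$ is periodic. Then $\mu(\partial U_n)=0$. The support of $\mu$ contains a point of depth $k$. In the periodic case this is the point whose immediate basin contains $1/2$, because that basin contains no preimage of a repelling orbit. The orbit of this point crosses the gate, so $\mu(U_n)>0$. Therefore

$$\langle l\rangle_n=P_n\,\frac{\mu(U_n)}{\mu(U_n\setminus f_r^{-P_n}U_n)}$$

for almost every initial condition, and we may compute this number on the critical orbit. That orbit has infinitely many entries.

Take $D=\lfloor\kappa_0/w\rfloor$, with $\kappa_0$ a small constant. By Lemma 4 i), every $y$ with $||y|-1|<w$ has depth in $[D,k-D]$. In particular $k\ge2D$. By monotonicity of the depth, entries $\mathsf F$ have $|y|\le1-w$ and entries $\mathsf S$ have $|y|\ge1+w$. So each $\mathsf F$ produces one complete laminar phase, each $\mathsf A$ produces at most one phase, and $\mathsf S$ produces none. If the word is $\eta/2$-good, Lemma 4 ii) gives

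$$\frac{1-O(w_0)}{1+\eta/2}\le\frac{\langle l\rangle_n}{\mathcal L_n}\le1+O(w_0).$$

For small $w_0$ the ratio is thus within $\eta$ of $1$.

Lyubich [11] proved that the straightenings of all windows are quasisymmetric, with a common constant, on the part mapped onto $[-2,0]$. Hence the image $\nu_n$ of Lebesgue measure under $\chi_n$ is doubling on $[-2,0]$, uniformly in $n$.

Let $(c_*,c_E)$ be the image of $(r_n-E,r_n)$. Since $k\asymp(c-c_*)^{-1/2}$, the sets $\Omega_k$ that meet this interval lie in $(c_*,c_*+C(c_E-c_*))$. By the doubling property their total $\nu_n$-measure is at most $CE$. Summing Proposition 5 over them gives the bound $CD^{-\gamma}E\le C'w^\gamma E$. ∎

*Proof of Corollary 2.* Fix $\eta$, $m$ and $E_0$. For large $n$, Theorem 1 applies to the bifurcation $n+m$ with $E=E_0\lambda^n$, because $E/(r_{n+m}-r_\infty)\asymp(\lambda\delta)^n=o(w_{n+m}^2)$. The exceptional $\varepsilon_0\in(0,E_0)$ have measure at most $CE_0w_{n+m}^\gamma$, which is summable in $n$. The Borel-Cantelli lemma and Eq. (3) give both statements. ∎

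*Proof of Proposition 3.* We work in the model and write $I^0=(-y_0,y_0)$ and $I^1=(-y_1,y_1)$. At $c_*$ the basin of the saddle-node orbit is dense [13], so some point of $(y_1,y_0)$ returns to $I^0$. Its branch of the first return map sends a subinterval of $(y_1,y_0)$ diffeomorphically onto $I^0$. This branch persists for nearby $c$. Let $\phi$ be its inverse.

Fix $m\ge1$ and $0<\vartheta<1$. For large $k$ put $d=\lfloor\vartheta k\rfloor$. When the level exceeds $d$, the increasing branch of $G^{-d}$ is defined on $[y_1,y_0)$, and

$$y(c)=(\phi\circ G^{-d})^m(\phi(0))\in(y_1,y_0)$$

depends continuously on $c$. Let $c^{(k)}$ be the first parameter beyond $c_*$ of level at most $k$. On $[c^{(k)},c^{(k-1)}]$ the point $G^k(0)$ moves continuously from $y_1$ to $y_0$, so it equals $y(c)$ somewhere. There the critical point is periodic, with one entry of depth $k$ and $m$ entries of depth $d$ in each period.

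Transfer this parameter to the cascade by $\chi_n^{-1}$. For fixed $w$ and large $k$, these entries give laminar phases of lengths $P_n(k+O_w(1))$ and $P_n(d+O_w(1))$. The first formula and Lemma 4 ii), applied with arbitrarily small gates, show that $P_nk/\mathcal L_n\to1$. Hence $\langle l\rangle_n/\mathcal L_n\to(1+m\vartheta)/(1+m)$, and these numbers fill $(0,1)$. ∎

## 3. Structure of the reinjection

We use the Yoccoz puzzle, cut out by an equipotential, the two external rays landing at the dividing fixed point, and their preimages. A piece has *generation* $N$ if $Q_c^N$ maps it onto a piece of the initial partition. The following facts are standard [14,15,16].

**(Y1)** Two pieces are disjoint, or the one of later generation lies inside the other. The map $Q_c$ sends a piece of positive generation properly onto a piece. The degree is $2$ if the piece contains $0$, and $1$ otherwise.

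**(Y2)** Suppose the critical value $c_0$ lies in a piece $Y$ of generation $N$. Then $c_0$ lies in a Jordan domain $\Delta$ of parameters, the *parapuzzle piece*, which is symmetric if $c_0$ is real. Over $\Delta$ the puzzle up to generation $N+1$ moves holomorphically, respecting Böttcher coordinates, and the critical value stays in $Y$. Equality of Böttcher coordinates gives an orientation preserving homeomorphism $\partial\Delta\to\partial Y$. Nested, or compactly nested, pieces give parapuzzle pieces nested in the same way.

**(Y3)** At $c_*$ there are pieces $V^0\Supset V^1\ni0$ such that the first return map $g=Q_{c_*}^{q_*}:V^1\to V^0$ is quadratic-like and hybrid equivalent to $z^2+1/4$.

The intervals $I^0,I^1$ are the real traces of $V^0,V^1$. Let $W\Supset W'$ be the parapuzzle pieces associated with $Q_{c_*}(V^1)$ and $Q_{c_*}(g^{-1}V^1)$. We take $[c_*,c_1]\subset W'$.

The set $\partial V^0\cup\partial V^1\cup\{0\}$ moves holomorphically over $W$. By Słodkowski's theorem [17], the motion extends to a holomorphic motion $h_c$ of the plane with base point $c_*$. It is jointly continuous, $h_c(0)=0$, and $h_c(V^j_{c_*})=V^j_c$.

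A *border* of a finite word is a nonempty proper suffix that is also a prefix. Borders control how often a pullback meets the critical point.

**Lemma 6.** *Let $c\in\Omega_k$ have its $i$-th entry at time $\tau$, with $i\ge2$. Suppose $s_1\cdots s_{i-1}$ has $b$ borders. For $1\le v\le\tau$, let $Y_v$ be the component of $Q_c^{-(\tau-v)}(V^0)$ containing $Q_c^v(0)$. Then $Q_c^{\tau-1}:Y_1\to V^0$ has degree at most $2^b$.*

*Proof.* For $v<\tau$, the piece $Y_v$ is contained in or disjoint from each of $V^0$ and $V^1$. Otherwise it would properly contain $V^1$ by (Y1), and $0$ would return to $V^0$ in time $\tau-v<q_*$.

Suppose $0\in Y_v$ with $v<\tau$. During $\tau-v$ steps the orbits of $0$ and $Q_c^v(0)$ lie in the same pieces, so they visit $V^0$ and $V^1$ at the same times. The last visit to $V^0$ before time $\tau$ is outside $V^1$, so all these visits have the same depths for both orbits.

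In particular $Q_c^v(0)$ has depth $k$. It is an entry, since otherwise the preceding visit would have depth $k+1$. If it is the $i'$-th entry, then $i'\ge2$ and $s_{i'}\cdots s_{i-1}=s_1\cdots s_{i-i'}$. Different times $v$ give different borders, so there are at most $b$ of them. ∎

For a word $u=s_1\cdots s_{i-1}$ with $i\ge2$, let $\Omega(u)$ be the set of $c\in\Omega_k$ whose word begins with $u$.

**Lemma 7.** *There are $\kappa,\theta,C>0$, depending only on $c_*$ and the doubling constant of $\nu$, with the following properties.*

*i) If $u$ has no border, then $\nu(\Omega(u\mathsf F))\ge\kappa\,\nu(\Omega(u))$.*

*ii) If $u$ has at most $b$ borders, then $\nu(\Omega(u\mathsf A))\le C2^bD^{-\theta/2^b}\nu(\Omega(u))$.*

*Proof.* The doubling property gives $\theta>0$ such that, for intervals $J\subset J'$,

$$C^{-1}(|J|/|J'|)^{1/\theta}\le\nu(J)/\nu(J')\le C(|J|/|J'|)^\theta. \tag{4}$$

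Parameters without an $i$-th entry have $s_i=\mathsf F$ and cause no difficulty. Let $c_0\in\Omega(u)$ have its $i$-th entry at time $\tau$, and put $\xi(c)=Q_c^\tau(0)$. For $j=0,1$, pull $V^j$ back along the critical orbit to the critical value. Let $m_j$ be the degree of this pullback and $\Delta^j$ its parapuzzle piece. Then $\Delta^1\subset\Delta^0\subset W'$, and $m_1\le m_0\le2^b$ by Lemma 6.

The times of the visits to $V^0$ and $V^1$, up to time $\tau$, are constant over $\Delta^1$. So the interval $\omega=\Delta^1\cap\mathbb R$ has constant level $k$. It contains neither $c_*$ nor $c_1$, and therefore lies in $\Omega(u)$. Every parameter of $\omega$ has its $i$-th entry at time $\tau$ and gives the same $\omega$. These intervals are thus disjoint, and it suffices to prove i) and ii) on each of them.

For $z\in V^j_{c_*}$ put $E_z(c)=\xi(c)-h_c(z)$. By (Y2), on $\partial\Delta^j$ we have $\xi(c)=h_c(\zeta(c))$, where $\zeta(c)$ runs $m_j$ times round $\partial V^j_{c_*}$. Contract the subscript of $h_c$ to $c_*$ inside $W$. The difference $h_c(\zeta)-h_c(z)$ never vanishes during this homotopy, so $E_z$ has winding number $m_j$. It therefore has $m_j$ zeros $e_1,\dots,e_{m_j}$ in $\Delta^j$.

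Let $\varrho$ be the pseudo-hyperbolic distance of $\Delta^j$. The function $\log|E_z|-\sum_l\log\varrho(\cdot,e_l)$ is harmonic, with boundary values $\log|E_z|$. The minimum principle gives

$$|E_z(c)|\ge\beta\prod_l\varrho(c,e_l),\qquad c\in\Delta^j. \tag{5}$$

Here $\beta$ is the minimum of $\operatorname{dist}(h_c(z),\partial V^j_c)$ over $c\in\overline{W'}$. It is bounded below when $z$ ranges over a compact subset of $V^j_{c_*}$, independently of $k$, $\tau$ and $c_0$.

*Proof of ii).* Take $j=1$. Let $c\in\omega$ have $s_i=\mathsf A$. By Lemma 4 i), $\xi(c)$ is within $C/D$ of $p$ or $-p$, and $|c-c_*|\le C/D^2$. Hence $|E_p(c)|\le C/D$ or $|E_{-p}(c)|\le C/D$. By (5), $c$ lies in one of at most $2m_1$ pseudo-hyperbolic discs of radius $\rho=(C/D)^{1/m_1}$.

We may assume $\rho\le1/10$, since otherwise ii) holds by enlarging $C$. Let $c'$ be a real point of one of these discs. By the Koebe theorem, the disc lies within distance $C\rho\operatorname{dist}(c',\partial\Delta^1)$ of $c'$. On the other hand, $\omega$ contains the interval of radius $\operatorname{dist}(c',\partial\Delta^1)$ about $c'$. By (4), the real trace of the disc has measure at most $C\rho^\theta\nu(\omega)$. Adding over the discs proves ii).

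*Proof of i).* Now $m_0=m_1=1$. For $z\in\overline{V^1_{c_*}}$, let $e(z)$ be the unique zero of $E_z$ in $\Delta^0$. If $z$ and $z'$ are closer than a fixed small constant, then $|h_c(z)-h_c(z')|\le\beta/2$ on $\overline{W'}$. Evaluating (5) for $z'$ at $c=e(z)$ gives $\varrho(e(z),e(z'))\le1/2$.

Any two points of $\overline{V^1_{c_*}}$ are joined by a bounded number of such steps, and every point of $\Delta^1$ is some $e(z)$. Hence $\Delta^1$ has bounded hyperbolic diameter in $\Delta^0$. A similar chain argument appears in [16, §2].

The point $e(0)$ is the only zero of $\xi$ in $\Delta^0$. It lies in $\Delta^1$ and is real by symmetry. Put $R=\operatorname{dist}(e(0),\partial\Delta^0)$. The Koebe theorem gives $|\omega|\le CR$. Since $\xi$ is bounded on $\Delta^0$, the Schwarz lemma gives $|\xi(c)|\le C|c-e(0)|/R$ for $|c-e(0)|<R$.

For a small constant $\kappa_1$, the disc $|c-e(0)|<\kappa_1R$ therefore misses $\partial\Delta^1$, where $\xi(c)\in\partial V^1_c$. Its real trace lies in $\omega$. On that trace $|\xi(c)|<|g_c(0)|$, because $|g_c(0)|$ is bounded below on $[c_*,c_1]$. The entry then has depth at least $k-1$, so $s_i=\mathsf F$. Now (4) proves i). ∎

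The rest of the argument concerns only words.

**Lemma 8.** *Let $0<\eta\le1$ and $L=\lceil4/\eta\rceil$. Let $s_1s_2\cdots$ be a random word in $\mathsf F,\mathsf A,\mathsf S$ with $s_1=\mathsf F$. For $i\ge2$, assume the following conditionally on the past $s_1\cdots s_{i-1}$:*

*i) if the past has no border, then $s_i=\mathsf F$ with probability at least $\kappa$;*

*ii) if the past has fewer than $L$ borders, then $s_i=\mathsf A$ with probability at most $\sigma$.*

*Then the word fails to be $\eta$-good with probability at most $\big((2e)^L+2^{L+1}/\kappa\big)\sqrt\sigma$.*

*Proof.* We may assume $\sqrt\sigma\le\min(\kappa/2,(2e)^{-L})$, since otherwise the bound exceeds $1$.

Call a position $i\ge2$ *free* if its past has no border. Call it *light* if every border of its past contains fewer than $L$ letters $\mathsf F$, and *heavy* otherwise. Free positions are light. Different borders begin at different letters $\mathsf F$ of the longest one, so hypothesis ii) applies at every light position.

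Call a finite word *admissible* if $\#\mathsf A\le\max(0,\eta\,\#\mathsf F-3)$. Let $N$ be the length of the first prefix that is not admissible. It is enough to bound the probability that $N<\infty$. On this event $s_N=\mathsf A$.

*Step 1: the position $N$ is light.* Otherwise $s_1\cdots s_{N-1}=uv$, where $v$ is a border with at least $L$ letters $\mathsf F$. Both $u$ and $v$ are shorter prefixes, so they are admissible.

If $u$ has at least $3/\eta$ letters $\mathsf F$, then $uv\mathsf A$ satisfies $\#\mathsf A\le\eta\,\#\mathsf F-5$. If it has fewer, then $u$ contains no $\mathsf A$. Neither does $uv$, which is a prefix of $uuu\cdots$, and so $uv\mathsf A$ has $\#\mathsf A=1\le\eta\,\#\mathsf F-3$. In both cases $uv\mathsf A$ is admissible, a contradiction.

*Step 2: counting light positions.* Among the positions $2,\dots,N$, let

- $X$ count the light positions carrying $\mathsf A$,
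- $Y$ count the free positions carrying $\mathsf F$,
- $Z$ count the light positions that are not free.

By Step 1, $X\ge1$. Let $\ell$ be the position of the $L$-th letter $\mathsf F$ in the infinite word.

Cut $s_1\cdots s_N$ from right to left. At a light position, or at position $1$, cut off a single letter. At a heavy position $i$, cut off a *block* $vs_i$, where $v$ is a border of the past with at least $L$ letters $\mathsf F$. Blocks begin at positions $\ge2$. Let $M$ be the number of blocks plus the number of single letters $\mathsf F$.

Give a word the weight $\#\mathsf A-\eta\,\#\mathsf F$. A block has weight at most $-2$, because $v$ is admissible. The whole prefix has weight greater than $-3$. Thus $X-\eta M>-3$, and

$$M\le4X/\eta\le LX. \tag{6}$$

Within a block, the part already read is a border of the past. So only the first position of a block can be free, and only its first $\ell$ positions can be light.

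A single position that is light but not free has a border shorter than $\ell$, and this border begins with $\mathsf F$. The position therefore lies within $\ell$ places after the end of a block or of a single $\mathsf F$. It follows that

$$Y\le M,\qquad Z\le2\ell M. \tag{7}$$

*Step 3: the size of $\ell$.* Let $\ell_j$ be the position of the $j$-th $\mathsf F$. Suppose $i>2\ell_j$ and no $\mathsf F$ lies strictly between $\ell_j$ and $i$. A border of the past of $i$ would end with an $\mathsf F$ followed by at least $\ell_j$ letters other than $\mathsf F$. Read as a prefix, it would place this $\mathsf F$ before position $\ell_j$ and another letter at position $\ell_j$, which is impossible.

So $i$ is free, and hypothesis i) gives $\mathbb E\,\ell_{j+1}\le2\,\mathbb E\,\ell_j+1/\kappa$. As $\ell_1=1$, we get $\mathbb E\,\ell\le2^L/\kappa$. By Markov's inequality,

$$\Pr(2\ell\sqrt\sigma>1)\le2^{L+1}\sqrt\sigma/\kappa. \tag{8}$$

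*Step 4: a supermartingale.* Let $X_i,Y_i,Z_i$ be the counts of Step 2 up to position $i$, and put

$$\Xi_i=\sigma^{-X_i/2}\,2^{-Y_i}\,(1+\sqrt\sigma)^{-Z_i},\qquad\Xi_1=1.$$

At a free position the conditional mean of $\Xi_i/\Xi_{i-1}$ is at most $1+\sqrt\sigma-\kappa/2\le1$. At any other light position it is at most $(1+\sqrt\sigma)/(1+\sqrt\sigma)=1$. At a heavy position the ratio is $1$. So $\Xi$ is a positive supermartingale.

If $N<\infty$ and $2\ell\sqrt\sigma\le1$, then (6) and (7) give

$$\Xi_N\ge\sigma^{-X/2}(2e)^{-M}\ge\big(\sigma^{-1/2}(2e)^{-L}\big)^X\ge\sigma^{-1/2}(2e)^{-L}.$$

By the maximal inequality this has probability at most $(2e)^L\sqrt\sigma$. Adding (8) completes the proof. ∎

*Proof of Proposition 5.* Normalize $\nu$ on $\Omega_k$. By Lemma 7, the hypotheses of Lemma 8 hold with $\sigma=C2^{L-1}D^{-\theta/2^{L-1}}$. The proposition follows, with $\gamma=\theta/2^L$. ∎

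## 4. CONCLUSIONS

The laminar regime of an intermittency cascade is governed by $\delta$ alone. From one element to the next the period doubles and the parameter scale shrinks by $\delta$, which gives the factor $2/\sqrt\delta$ at equal $\varepsilon$. To keep the number of turns round the channels approximately fixed, an experimenter must divide $\varepsilon$ by $\delta$ at each step.

No reinjection law has to be assumed. For most parameters, reinjections inside a narrow gate are rare over the whole infinite orbit, and one estimate covers every element of the cascade. Periodic windows in which the law fails nevertheless accumulate at each bifurcation.

We have not estimated the duration of the bursts. The exponent $\gamma$ obtained here depends on the tolerance $\eta$, and we do not claim that it is optimal.

## APPENDIX

We derive the scaling limit used in Section 2, following the argument of Collet, Eckmann and Lanford [18]. It rests on these results of Lyubich [11,19].

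- The doubling operator $\mathcal R$ is analytic and hyperbolic on a Banach neighbourhood of its fixed point, with one expanding direction of eigenvalue $\delta$. (One may have to pass to an iterate of $\mathcal R$, which changes nothing below.)
- Its stable manifold is the hybrid class of the Feigenbaum polynomial. Its real unstable manifold crosses transversally every real hybrid class except that of $z^2+1/4$.
- The hybrid classes are submanifolds of codimension one. The quadratic family and its renormalizations are transverse to them.

Choose local analytic coordinates $(u,v)$ in which the stable manifold is $u=0$, the unstable manifold is $v=0$, and $\mathcal R$ is linear on the latter. Then

$$\mathcal R(u,v)=\big(\delta u\,(1+H(u,v)),\,v'\big),\qquad|H|\le C\|v\|,\quad\|v'\|\le\lambda_0\|v\|,$$

with $\lambda_0<1$. We shrink the neighbourhood so that $|H|<1/2$. Write $\Upsilon(u)=(u,0)$, and extend this curve by $\Upsilon(\delta u)=\mathcal R\Upsilon(u)$.

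Let $F_r$ be the renormalization of $f_r$ in the chosen window. For a large fixed $n_0$, the curve $\mathcal R^{n_0}F_r$ crosses $u=0$ transversally at $r_\infty$. Take $r=r_\infty+s\delta^{-n}$, with $s$ small and complex, and write $\mathcal R^iF_r=(u_i,v_i)$. Then

$$u_n=\delta^{n-n_0}u_{n_0}\prod_{i=n_0}^{n-1}\big(1+H(u_i,v_i)\big).$$

As $n\to\infty$, the factor before the product tends to a nonzero multiple of $s$. Each $(u_i,v_i)$ tends to $\mathcal R^iF_{r_\infty}$, and $|H(u_i,v_i)|\le C\lambda_0^i$. By dominated convergence the product tends to a nonzero constant independent of $s$. Since also $v_n\to0$, there is $B\ne0$ such that

$$\mathcal R^nF_{r_\infty+s\delta^{-n}}\to\Upsilon(Bs), \tag{9}$$

uniformly for small $s$.

Let $\Upsilon(u_\circ)$ lie in the hybrid class of $c_\circ$. Applying a fixed number of further renormalizations extends (9) to a complex neighbourhood of $s=u_\circ/B$. Straightening is continuous, and it is strictly monotone along these real families. Therefore

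$$\delta^n(r_n-r_\infty)\to A=u_\circ/B,$$

and $A>0$ because $r_n>r_\infty$ and $u_\circ\ne0$. It follows that $G_{n,t}$ converges, analytically in $(t,y)$, to the rescaled $q$-th iterate $G_{\infty,t}$ of $\Upsilon(u_\circ(1-t))$. This limit depends only on $c_\circ$, and not on the window.

It remains to check that $a_n$ and $b_n$ are positive for $0\le n\le\infty$. The map $G_{n,0}$ is quadratic-like, so its fixed point $y=1$ is exactly double. It attracts the critical point from the left, and so $a_n>0$.

For a map $F$ near the saddle-node map, let $\mathcal D(F)$ be the extreme value of $F^q(x)-x$ near a point of the cycle. Its differential is nonzero, as one sees by adding an even polynomial that vanishes at all points of the cycle but one. The hybrid class of $c_\circ$ lies in the hypersurface $\mathcal D=0$ and therefore has the same tangent space. Transversality to this class gives $b_n\ne0$. Finally, the cycle is absent on the side $t>0$, so $b_n>0$.
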